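\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\eu}{eu}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Parity sheaves for pairs of isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
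We determine the $p$-canonical basis for double cosets of any two maximal
parabolic subgroups in the Weyl groups of types B, C and D, for every odd
prime $p$: it coincides with the Kazhdan--Lusztig basis. Consequently, the
orbit closures in a product of two isotropic Grassmannians have no odd
torsion in their local intersection cohomology. This was known when one of
the Grassmannians is minuscule or cominuscule. The proof computes the
local intersection forms for two families of orbits, and reduces every
other orbit to one of these by a dimension estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex simple algebraic group with Weyl group $W$, and a prime $p$.
The Hecke algebra of $W$ has the Kazhdan--Lusztig basis $b_w$ $(w\in W)$,
which records the stalks of the rational intersection cohomology complexes
of the Schubert varieties $X_w$. It also has the {\em $p$-canonical basis}
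${}^pb_w$ $(w\in W)$ of \cite{JW}, which records the stalks of the
{\em parity sheaves} of Juteau, Mautner and Williamson \cite{JMW} with
coefficients in $\F_p$. A central open problem of the subject is to decide
for which $w$ and $p$ one has ${}^pb_w=b_w$, that is, when Soergel's
conjecture survives in characteristic $p$. For fixed $W$, equality holds
for almost all $p$. However, Williamson \cite{Wil} showed that the
exceptional primes grow at least exponentially with the rank, already in
type A.

There are few families of unbounded rank for which the answer is known.
For ordinary Grassmannians, the two bases agree for all $p$ because of
Zelevinsky's small resolutions \cite{Zel}. Bowman, De Visscher, Hazi and
Norton \cite{BDHN} treated the antispherical modules for Hermitian
symmetric pairs, and Baine \cite{Bai} proved that parity sheaves on
minuscule and cominuscule flag varieties have the Kazhdan--Lusztig
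characters in good characteristic. In types B, C and D, these results
concern the maximal parabolic subgroups attached to the {\em end nodes} of
the Dynkin diagram. In this article, we solve the problem for odd $p$ and
the double cosets of an {\em arbitrary} pair of maximal parabolic subgroups.

\vspace{2mm}

Here is the geometry involved. Let $E$ be a complex vector space with a
non-degenerate symmetric or alternating form. The maximal parabolic
subgroups of $SO(E)$ or $Sp(E)$ are stabilizers of isotropic subspaces.
The relative position of two isotropic subspaces $V,V'$ of given
dimensions is described by two numbers,
\[
i=\dim (V\cap V'),\qquad
r=\text{the rank of the pairing }V\times V'\to\C .
\]
When one of the subspaces is maximal isotropic, $i$ determines $r$, and
the singularities which arise are those of symmetric or skew-symmetric
determinantal varieties. In general, $i$ and $r$ vary independently. For
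example, suppose that the form is symmetric and $\dim V=\dim V'$. Up to a
smooth factor, the conditions on $i$ and $r$ near the diagonal $V=V'$
define the varieties of pairs of matrices
\[
\Big\{(A,Z)\ \Big|\ Z+Z^{T}+A^{T}A=0,\quad
\rank\begin{pmatrix}A\\ Z\end{pmatrix}\le r_1,\quad \rank Z\le r_2\Big\},
\]
with $Z$ square and $A$ rectangular. The case $r_2=0$ gives the rank loci
in the nullcone of several vectors for the orthogonal group.

Our results are proved in Theorem~\ref{all} and Corollary~\ref{final}.

\vspace{2mm}
\noindent
{\bf Main Theorem.}
{\em Let $W$ be of type B, C or D, let $W_I$ and $W_J$ be any maximal
parabolic subgroups, and let $w$ be the longest element of a double coset
in $W_I\backslash W/W_J$. The following hold for every odd prime $p$.
\begin{enumerate}
\item We have ${}^pb_w=b_w$.
\item The simple perverse sheaf $\IC(X_w,\F_p)$ is a parity sheaf, and its
stalks are given by the Kazhdan--Lusztig polynomials.
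\item The stalks and costalks of $\IC(X_w,\Z)$ have no $p$-torsion, and the
reduction of $\IC(X_w,\Z_p)$ modulo $p$ is simple.
\end{enumerate}}

\vspace{2mm}
The hypothesis on $w$ says that it has at most one left ascent and at most
one right ascent. The prime $2$ has to be excluded in each of the three
types (see Remark~\ref{two}).

Small resolutions in the style of \cite{Zel} do not exist in this
generality, even for maximal isotropic subspaces (see \cite{SV}). We
proceed in two steps instead. First we consider the orbits on which $r$ is
as large as possible for the given $i$, and those on which $r=0$. For
these we use the method of local intersection forms from \cite{JMW}. The
forms turn out to be Poincar\'e pairings on tautological rings of smaller
isotropic Grassmannians, so their ranks do not change modulo odd primes.
Then, for a general orbit, we either enlarge one subspace to reach the
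first family, or shrink the other to reach the second family. The orbit
determines an odd integer $\theta$. The first operation produces the
intersection cohomology complex when $\theta>0$, and the second does so
when $\theta<0$.

In characteristic zero, these double cosets are governed by the
quasi-split iquantum group of rank one, through the geometric Schur
duality of \cite{BKLW}. Its icanonical basis was computed by Chen
\cite{Che}. His formulae also fall into two regimes, in each of which a
monomial with three factors is corrected in only two of them. Our division
according to the sign of $\theta$ is a geometric counterpart of this. We
expect, but do not prove here, the following analog of the Main Theorem
for the 2-category of \cite{BWW} which categorifies this iquantum group.

\vspace{2mm}
\noindent
{\bf Conjecture.}
{\em Over any field of characteristic different from $2$, the
indecomposable 1-morphisms in the quasi-split 2-iquantum group of rank one
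give the icanonical basis, up to grading shift.}

\vspace{2mm}
\noindent
{\em General conventions.}
Varieties are complex, and $\kk$ is a field of coefficients of
characteristic different from $2$. ``Independent of $\kk$'' refers to all
such fields, including $\Q$. A bilinear form is {\em $\eps$-symmetric} if
it is symmetric and $\eps=1$, or alternating and $\eps=-1$. For a vector
bundle $S$, we write $\Sigma^{\eps}S$ for its symmetric square if
$\eps=1$ and its exterior square if $\eps=-1$, and $\eu(S)$ for its top
Chern class. The Grassmannian of $u$-planes in $\C^d$ is $\Gr(u,d)$. All
sheaf operations are derived.

\section{Tautological rings of isotropic Grassmannians}

This section contains the only use that we make of the assumption on the
characteristic. We show that multiplication by certain Euler classes has
rank independent of $\kk$.

\subsection{The varieties $Y^\eps(u,d)$}
Give $\C^d$ an $\eps$-symmetric form of the largest possible rank. It is
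non-degenerate, unless $\eps=-1$ and $d$ is odd, when its radical is a
line. Let $Y^\eps(u,d)\subseteq\Gr(u,d)$ be the variety of isotropic
$u$-planes, understood to be empty if $d<u$. The degenerate case gives the
odd symplectic Grassmannians of \cite{Mih}.

Let $S$ be the tautological subbundle. Then $Y^\eps(u,d)$ is the zero
scheme of a general section of the globally generated bundle
$\Sigma^\eps S^*$. Hence it is smooth, and its tangent bundle has class
\begin{equation}\label{tangent}
dS^*-S^*\otimes S-\Sigma^\eps S^*
\end{equation}
in $K$-theory. Define
\begin{equation}\label{g}
g(u):=\tfrac12u(u-\eps),\qquad\text{so that}\qquad g(u+v)=g(u)+g(v)+uv.
\end{equation}
For $m\ge0$, taking ranks in \eqref{tangent} gives
\begin{equation}\label{dimY}
\dim Y^\eps(u,m+2u)=mu+g(u).
\end{equation}

\begin{defin}
The {\em tautological ring} $T^\eps(u,d)$ is the graded subalgebra of
$H^*(Y^\eps(u,d);\kk)$ generated by the Chern classes of $S$. It is zero
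when the variety is empty.
\end{defin}

\begin{lem}\label{taut}
Let $u\ge1$.
\begin{enumerate}
\item The graded dimension of $T^\eps(u,d)$ is independent of $\kk$, and
the Poincar\'e pairing is non-degenerate on $T^\eps(u,d)$.
\item For a general subspace $\C^{d'}\subset\C^d$ with $d'<d$, the image of
the restriction map $H^*(Y^\eps(u,d);\kk)\to H^*(Y^\eps(u,d');\kk)$ is
$T^\eps(u,d')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Y$, $H$ and $T$ for the variety, its cohomology and its
tautological ring. We may assume that $Y$ is non-empty. If the form is
non-degenerate, each component of $Y$ is a flag variety of $SO_d$ or
$Sp_d$. Since $2$ is invertible, Borel's theorem \cite{Bor} shows that the
cohomology of a component is generated by the characteristic classes for
the Levi subgroup. These are the Chern classes of $S$ and of $S^\perp/S$,
together with the Euler class $\eta$ of the oriented orthogonal bundle
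$S^\perp/S$ when $\eps=1$ and $d-2u$ is positive and even. The Chern
classes of $S^\perp/S$ lie in $T$, because $c(S)c(S^\perp/S)c(S^*)=1$.

Suppose that $\eps=-1$. If $d$ is even, we have just seen that $T=H$. If
$d$ is odd, identify $\C^d$ with a hyperplane $v^\perp$ in $\C^{d+1}$.
Then $Y$ is a closed subvariety of $Y^{\eps}(u,d+1)$ stable under a Borel
subgroup which fixes the line $\C v$. So it is a union of Bruhat cells,
restriction to it is surjective, and again $T=H$. In both cases $Y$ is
smooth, projective and paved by affine spaces. This proves (1) and (2).

Now suppose that $\eps=1$. We claim that $T$ is the ring of
$O_d$-invariants in $H$. For odd $d$ we have $T=H$, and there is nothing
more to do. For even $d>2u$, the class $\eta^2$ lies in $T$, so
$H=T+\eta T$. An element $\gamma\in O_d$ of determinant $-1$ fixes $T$
pointwise and negates $\eta$, which proves the claim. For $d=2u$, the
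element $\gamma$ exchanges the two components of $Y$, and the same argument
applies with $\eta:=(1,-1)\in H^0$.

Thus $T$ is the $1$-eigenspace of an involution which is defined on the
free $\Z[\frac12]$-module $H^*(Y;\Z[\frac12])$ and preserves the
Poincar\'e pairing. This gives (1). For (2), every element of $O_{d'}$
extends to an element of $SO_d$, which acts trivially on $H$. Hence the
image of restriction consists of $O_{d'}$-invariants, so it lies in
$T^\eps(u,d')$ by the claim. The opposite inclusion is clear.
\end{proof}

\subsection{Multiplication by Euler classes}

\begin{cor}\label{ranks}
Let $u\ge1$. Each of the following operators has rank
$\dim T^\eps(u,d-n)^j$ on cohomology of degree $j$:
\begin{enumerate}
\item multiplication by $\eu(S)^n\eu(\Sigma^\eps S)$ on
$H^*(\Gr(u,d);\kk)$, for $n\ge0$;
\item multiplication by $\eu(S)^n$ on $H^*(Y^\eps(u,d);\kk)$, for $n\ge1$.
\end{enumerate}
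In particular, these ranks are independent of $\kk$.
\end{cor}

\begin{proof}
Replacing $S$ by $S^*$ only changes signs. The class in question is then
the Euler class of a globally generated bundle. A general section is
transverse to the zero section, and its zero scheme is a copy of
$Y^\eps(u,d-n)$. Denoting the inclusion of this subvariety by $\iota$, the
operator is $\iota_*\iota^*$. The image of $\iota^*$ is $T^\eps(u,d-n)$.
This holds in (1) because the Chern classes of $S$ generate the cohomology
of $\Gr(u,d)$, and in (2) by Lemma~\ref{taut}(2). By the projection
formula, the kernel of $\iota_*$ is the orthogonal complement of the image
of $\iota^*$. So $\iota_*$ is injective on that image by
Lemma~\ref{taut}(1).
\end{proof}

\section{Reminders about parity sheaves}

From now on, $E$ has dimension $N$ and carries a non-degenerate
$\eps$-symmetric form, and $G$ is its full isometry group. For
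$0\le k,l\le N/2$, put
\[
Y_k:=Y^\eps(k,N),\qquad X_{k,l}:=Y_k\times Y_l .
\]
We collect the facts we need about sheaves on $X_{k,l}$. They come from
\cite{JMW}, and we include proofs for the precise forms used later.

\subsection{Even complexes}
By an {\em orbit} we mean a $G$-orbit on $X_{k,l}$. We stratify $X_{k,l}$
by the connected components of the orbits, and all complexes are
constructible for this stratification. Each stratum is the quotient of the
identity component $G^\circ$ by an intersection of two parabolic
subgroups. So it is a bundle of affine spaces over a flag variety, hence
it is simply connected and has no odd cohomology.

A complex is {\em even} if its stalks and costalks vanish in odd degrees.
By \cite[\S2.2]{JMW}:
\begin{itemize}
\item every even complex is a direct sum of indecomposable ones, with the
Krull--Schmidt property;
\item an indecomposable even complex is supported on the closure of one
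stratum, restricts to a shifted constant sheaf of rank one there, and is
determined by this restriction;
\item the restriction of an indecomposable even complex to an open union
of strata is indecomposable or zero.
\end{itemize}
Such an indecomposable complex exists for every stratum; see
\cite[\S4.1]{JMW}, or the constructions below. For an orbit $\cO$, let
$\cK(\cO)$ be the sum of the indecomposable even complexes for the
components of $\cO$, normalized so that $\cK(\cO)|_\cO$ is the constant
sheaf in degree $0$. By uniqueness, $\cK(\cO)[\dim\cO]$ is self-dual.

\begin{defin}
A complex $\cF$ is {\em tight for $\cO$} if it has no stalk cohomology in
odd degrees, $\cF[\dim\cO]$ is self-dual, $\cF|_\cO\cong\kk$, and
\begin{equation}\label{bound}
H^j(\cF_x)=0\quad\text{for $x$ in an orbit $\cO'\ne\cO$ and
$j\ge\dim\cO-\dim\cO'$.}
\end{equation}
\end{defin}

A tight complex is even. By the characterization of intersection
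cohomology through support and cosupport conditions \cite{BBD}, it
satisfies
\begin{equation}\label{tightIC}
\cF\cong\IC(\overline\cO,\kk)[-\dim\cO]\cong\cK(\cO).
\end{equation}

\subsection{Local intersection forms}
Let $\pi:Z\to X_{k,l}$ be a $G$-equivariant map from a smooth
equidimensional projective variety. Assume that its reduced fibers are
smooth, equidimensional and paved by affine spaces. Then $\pi_*\kk$ is
even. Let $F$ be the fiber over a point of an orbit $\cO$ in the image.
The subvariety $\pi^{-1}(\cO)$ is smooth. Let $\cN$ be its normal bundle in
$Z$, restricted to $F$. Writing $\equiv$ for equality in the $K$-theory of
$F$ modulo trivial bundles, we have
\begin{equation}\label{normal}
\cN\equiv TZ|_F-TF,\qquad c:=\rank\cN=\dim Z-\dim\cO-\dim F .
\end{equation}
The next lemma is a case of the multiplicity formula in \cite[\S3]{JMW}.

\begin{lem}\label{mult}
The multiplicity of $\cK(\cO)[-j-2c]$ in $\pi_*\kk$ is the rank of
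$\eu(\cN):H^{j}(F;\kk)\to H^{j+2c}(F;\kk)$.
\end{lem}

\begin{proof}
Let $\iota$ be the inclusion of a component $\cO^\circ$ of $\cO$. By base
change and the Thom isomorphism, the displayed map is the one induced on
stalks by $\iota^!\pi_*\kk\to\iota^*\pi_*\kk$. We compute its rank one
indecomposable summand $\cE$ at a time. If the support of $\cE$ is the
closure of $\cO^\circ$, then $\iota^!\cE\to\iota^*\cE$ is an isomorphism of
shifted constant sheaves of rank one. For any other $\cE$, it is zero on
cohomology sheaves. Indeed, $\iota^!\cE$ and $\iota^*\cE$ are sums of shifted
constant sheaves. If the map were non-zero on cohomology, a shift of
$\iota_*\kk$ would split off the restriction of $\cE$ to the complement of
$\overline{\cO^\circ}\setminus\cO^\circ$. That restriction is
indecomposable, so the support of $\cE$ would be the closure of $\cO^\circ$
after all. Finally, by equivariance, the rank is the same for all
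components of $\cO$.
\end{proof}

\subsection{Changing one of the subspaces}
For $0\le h\le N/2$, let $D$ be the variety of triples
$(V,V',L)\in Y_k\times Y_l\times Y_h$ such that one of $V',L$ contains the
other. It has smooth proper projections $\alpha:D\to X_{k,h}$ and
$\beta:D\to X_{k,l}$. Put
\begin{equation}\label{Phi}
\Phi:=\beta_*\alpha^* .
\end{equation}
This functor takes a complex which is self-dual up to shift to another
such complex. There is also a version which changes the first subspace
rather than the second, and the next lemma applies equally to it. For a
complex with stalks in even degrees, let
$P_x(\cF):=\sum_j\dim H^{2j}(\cF_x)\,q^j$.

\begin{lem}\label{paving}
For $x\in X_{k,l}$, the fiber $\beta^{-1}(x)$ has a paving by affine spaces
$C$ such that each $\alpha(C)$ lies in a single stratum. If the stalks of
$\cF$ are in even degrees, so are those of $\Phi\cF$, and
\[
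P_x(\Phi\cF)=\sum_C q^{\dim C}P_{y_C}(\cF),
\]
where $y_C$ is any point of $\alpha(C)$.
\end{lem}

\begin{proof}
For $x=(V,V')$, the fiber is a Grassmannian of $V'$ or an isotropic
Grassmannian of $V'^\perp/V'$. The stabilizer of $x$ in $G^\circ$ is an
intersection of two parabolic subgroups, so its image in the Levi quotient
of the stabilizer of $V'$ contains a Borel subgroup. The orbits of this
Borel subgroup give the paving. The cohomology sheaves of $\alpha^*\cF$ are
constant on each cell, so $H^*_c(C,\alpha^*\cF)$ is the stalk at $y_C$
raised in degree by $2\dim C$. All connecting maps in the long exact
sequences for the paving vanish by parity.
\end{proof}

\section{Pairs of isotropic subspaces}

We describe the orbits on $X_{k,l}$, compute the normal bundles for two
families of maps to $X_{k,l}$, and then carry out the dimension estimates
for general orbits. Put $n:=N-k-l\ge0$.

\subsection{The orbits}
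For $(V,V')\in X_{k,l}$, choose decompositions $V=I\oplus A\oplus R$ and
$V'=I\oplus B\oplus R'$ such that
\[
I=V\cap V',\qquad I\oplus A=V\cap V'^\perp,\qquad I\oplus B=V'\cap V^\perp .
\]
The form pairs $R$ and $R'$ perfectly, and $I\oplus A\oplus B$ is the
radical of $V+V'$. So there is an orthogonal decomposition
\[
E=(I\oplus I^*)\perp(A\oplus A^*)\perp(B\oplus B^*)\perp(R\oplus R')\perp M
\]
into four hyperbolic spaces and a non-degenerate space $M$. Let
$i,r,a,b,m$ be the dimensions of $I,R,A,B,M$. Then
\begin{equation}\label{invariants}
a=k-i-r,\qquad b=l-i-r,\qquad m=n-a-b .
\end{equation}
By Witt's theorem, the pairs with given $i$ and $r$ form a single orbit
$\cO(i,r)$. It is non-empty exactly when all five numbers are non-negative.

\begin{lem}\label{codim}
The codimension of $\cO(i,r)$ in $X_{k,l}$ is $ni+g(i)+ab$.
\end{lem}

\begin{proof}
The conormal space at $(V,V')$ is the intersection of the nilradicals of
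the stabilizers of $V$ and $V'$ in
$\operatorname{Lie}G\cong\Sigma^{-\eps}E$. Give $I,A,B,R,M$ the bidegrees
$(1,1)$, $(1,0)$, $(0,1)$, $(1,-1)$, $(0,0)$, and give their duals the
opposite bidegrees. The intersection is the part of $\Sigma^{-\eps}E$ where
both degrees are positive, namely,
\[
\Sigma^{-\eps}I\ \oplus\ I\otimes(A\oplus B\oplus M)\ \oplus\ A\otimes B.
\qedhere
\]
\end{proof}

\begin{defin}
An orbit is {\em of the first kind} if $ab=0$, and {\em of the second
kind} if $r=0$. For each $0\le i\le\min(k,l)$, there is a unique orbit of
the first kind with $\dim (V\cap V')=i$. We denote it by $\cO_i$.
\end{defin}

\subsection{Two families of maps}
For $0\le i_0\le\min(k,l)$, let
\[
Z_{i_0}:=\{(V,V',U)\in X_{k,l}\times Y_{i_0}\mid U\subseteq V\cap V'\},
\]
with projection $\pi_{i_0}$ to $X_{k,l}$. This is the fiber product over
$Y_{i_0}$ of two varieties of two-step isotropic flags, so it is smooth,
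projective and equidimensional. The image of $\pi_{i_0}$ is the union of
the orbits $\cO(i,r)$ with $i\ge i_0$.

\begin{lem}\label{first}
Let $u:=i-i_0\ge0$. The fiber of $\pi_{i_0}$ over a point of $\cO(i,r)$ is
$\Gr(u,i)$. The bundle $\cN$ has rank $nu+g(u)+ab$, and
\[
\eu(\cN)=\begin{cases}
\eu(S)^n\eu(\Sigma^{-\eps}S)&\text{if $ab=0$,}\\
0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
The fiber $F$ consists of the subspaces $U\subseteq I$ of dimension $i_0$.
We identify it with $\Gr(u,i)$ using $S:=(I/U)^*\subseteq I^*$. By
\eqref{tangent} and the fiber product description,
\begin{align*}
TZ_{i_0}|_F&=TX_{k,l}+U^*\otimes(V-U)+U^*\otimes(V'-U)
-U^*\otimes(E-U)+\Sigma^\eps U^*\\
&=TX_{k,l}-nU^*-U^*\otimes U+\Sigma^\eps U^* ,
\end{align*}
where the first term is trivial on $F$. In particular,
$\dim Z_{i_0}=\dim X_{k,l}-ni_0-g(i_0)$. Using \eqref{normal},
Lemma~\ref{codim} and \eqref{g}, the rank of $\cN$ is
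\[
ni+g(i)+ab-ni_0-g(i_0)-i_0u=nu+g(u)+ab .
\]
Since $TF=iU^*-U^*\otimes U$, we have
$\cN\equiv-(n+i)U^*+\Sigma^\eps U^*$. The exact sequence
$0\to S\to I^*\to U^*\to0$ gives $U^*\equiv-S$ and
\[
\Sigma^\eps U^*\equiv-\Sigma^\eps S-S\otimes U^*
=-\Sigma^\eps S-iS+S\otimes S=\Sigma^{-\eps}S-iS .
\]
Hence $\cN$ has the same Chern classes as
$S^{\oplus n}\oplus\Sigma^{-\eps}S$. The latter bundle has rank $nu+g(u)$,
and the formula follows.
\end{proof}

Next assume that $\cO(i_0,0)$ is non-empty, with invariants $a_0,b_0,m_0$
as in \eqref{invariants}. Put $h:=k+l-i_0$, so that
$\max(k,l)\le h\le N/2$, and let
\[
Z'_{i_0}:=\{(V,V',L)\in X_{k,l}\times Y_h\mid V+V'\subseteq L\},
\]
with projection $\pi'_{i_0}$ to $X_{k,l}$. This is a bundle over $Y_h$ with
fiber $\Gr(k,h)\times\Gr(l,h)$. The image of $\pi'_{i_0}$ is the union of
the orbits $\cO(i,0)$ with $i\ge i_0$. The open subset where $V+V'=L$ maps
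bijectively to $\cO(i_0,0)$, so $\dim Z'_{i_0}=\dim\cO(i_0,0)$. By
Lemma~\ref{codim},
\begin{align}
\dim\cO(i_0,0)-\dim\cO(i_0+u,0)
&=(n+i_0)u+g(u)+(a_0-u)(b_0-u)-a_0b_0\notag\\
&=(m_0+i_0+u)u+g(u).\label{secondcodim}
\end{align}

\begin{lem}\label{second}
Let $u:=i-i_0\ge0$. The fiber of $\pi'_{i_0}$ over a point of $\cO(i,0)$ is
$Y^\eps(u,m)$, where $m=m_0+2u$. The bundle $\cN$ has rank $iu$, and
$\eu(\cN)=\eu(S)^i$.
\end{lem}

\begin{proof}
Let $L_0:=V+V'$, which is isotropic of dimension $h_0:=k+l-i$. The fiber
$F$ consists of the isotropic $u$-planes $S=L/L_0$ in the space
$L_0^\perp/L_0$ of dimension $N-2h_0=m$. The rank of $\cN$ is $iu$ by
\eqref{normal}, \eqref{secondcodim} and \eqref{dimY}. On $F$, the bundle
$L$ is an extension of $S$ by a trivial bundle of rank $h_0$. Therefore
\begin{align*}
TZ'_{i_0}|_F&=L^*\otimes(E-L)-\Sigma^\eps L^*
+V^*\otimes(L-V)+V'^*\otimes(L-V')\\
&\equiv\big((N-h_0)S^*-h_0S-S^*\otimes S\big)
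-\big(h_0S^*+\Sigma^\eps S^*\big)+(k+l)S\\
&=\big(mS^*-S^*\otimes S-\Sigma^\eps S^*\big)+iS .
\end{align*}
The last bracket is $TF$ by \eqref{tangent}, so $\cN\equiv iS$.
\end{proof}

\subsection{Calculations}\label{calculations}
Assume in this subsection that $k\le l$. Fix an arbitrary orbit
$\cO=\cO(i_0,r_0)$, with invariants $a_0,b_0,m_0$, and define the odd
integer
\begin{equation}\label{theta}
\theta:=2(i_0-m_0)+\eps .
\end{equation}
Also fix a point $x=(V,V')$ in an orbit $\cO'=\cO(i,r)$, with invariants
$a,b,m$. Put $u:=i-i_0$ and $\delta:=a_0-a=b_0-b$; for now, these may have
either sign. Note that $\cO'=\cO$ if and only if $u=\delta=0$, and that
$b_0-a_0=l-k$. Lemma~\ref{codim} and the equation $n=m_0+a_0+b_0$ give
\begin{equation}\label{Delta}
\Delta:=\dim\cO-\dim\cO'=(m_0+i_0)u+g(u)+(u-\delta)(a_0+b_0)+\delta^2 .
\end{equation}

For $j\ge0$, we define a variety $F_j$ and an integer $\Delta_j$ according
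to the sign of $\theta$.
\begin{itemize}
\item If $\theta>0$, then $F_j$ consists of the isotropic subspaces
$L\supseteq V'$ of dimension $l+a_0$ with $\dim (V\cap L)=i_0+a_0+j$, and
\[
\Delta_j:=(n+i_0)j+g(j).
\]
\item If $\theta<0$, then $F_j$ consists of the subspaces
$K\subseteq V\cap V'^\perp$ of dimension $k-r_0$ with
$\dim (K\cap V')=i_0+j$, and
\[
\Delta_j:=(m_0+i_0+j)j+g(j).
\]
\end{itemize}

\begin{lem}\label{estimate}
If $F_j$ is non-empty, then $2\dim F_j+\Delta_j\le\Delta$. For $j=0$ and
$\cO'\neq\cO$, the inequality is strict. If $\cO'=\cO$, then $F_0$ is a
point and all other $F_j$ are empty.
\end{lem}

\begin{proof}
Suppose that $F_j$ is non-empty, and put $s:=u-j$.

\vspace{1mm}
\noindent\underline{Case 1}: $\theta>0$.
Work in the non-degenerate space $V'^\perp/V'$, whose dimension is
$N-2l=m_0+2a_0$. It contains the isotropic subspaces $\bar L:=L/V'$ of
dimension $a_0$ and $\bar A:=(A\oplus V')/V'$ of dimension $a$. As
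$L\subseteq V'^\perp$, we have $(V\cap L)/I\cong\bar A\cap\bar L$. So $F_j$
is defined by the condition
\[
\dim (\bar A\cap\bar L)=t,\qquad\text{where }t:=a_0-s .
\]
It follows that $s\ge0$ and $e:=a-t=s-\delta\ge0$. Apply
Lemma~\ref{codim} to pairs of isotropic subspaces of dimensions $a$ and
$a_0$ in $V'^\perp/V'$. It shows that $F_j$ has codimension at least
$(m_0+\delta)t+g(t)$ in $Y^\eps(a_0,m_0+2a_0)$. Hence, by \eqref{dimY} and
\eqref{g},
\[
\dim F_j\le m_0a_0+g(a_0)-(m_0+\delta)t-g(t)=m_0s+g(s)+te .
\]
On the other hand, \eqref{Delta} gives
\[
\Delta-\Delta_j=(m_0+i_0)s+g(s)+js+e(a_0+b_0)+(s-e)^2 .
\]
Subtracting, and using $a_0+b_0-2t=l-k+2s$, we obtain
\begin{align}
\Delta-\Delta_j-2\dim F_j
&\ge(i_0-m_0)s-g(s)+js+e(l-k)+s^2+e^2\notag\\
&=\tfrac12s(s+\theta)+js+e(l-k)+e^2 .\label{plus}
\end{align}
Every term in \eqref{plus} is non-negative, and the sum vanishes only if
$s=e=0$. When $j=0$, this means that $u=\delta=0$. If $\cO'=\cO$, then
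$s=-j$ forces $j=0$, and $F_0$ is the single point $\bar L=\bar A$.

\vspace{1mm}
\noindent\underline{Case 2}: $\theta<0$.
The subspace $K$ has dimension $i_0+a_0$ and codimension
$\rho:=r_0-r=u-\delta$ in $I\oplus A$. The map $I\to(I\oplus A)/K$ has
kernel $K\cap V'$ of dimension $i_0+j$. So its rank is $s$, and its
cokernel has dimension $e:=\rho-s$. Thus $s,e\ge0$ and $\delta=j-e$. The
usual formula for a rank condition on a Grassmannian gives
\[
\dim F_j=\rho(i_0+a_0)-e(i_0+j)=i_0s+\rho a_0-ej .
\]
This time, \eqref{Delta} gives
\[
\Delta-\Delta_j=(m_0+i_0)s+g(s)+js+\rho(a_0+b_0)-2ej+e^2 .
\]
Therefore
\begin{equation}\label{minus}
\Delta-\Delta_j-2\dim F_j=\tfrac12s(s-\theta)+js+\rho(l-k)+e^2 .
\end{equation}
Again every term is non-negative, and the sum vanishes only if $s=e=0$.
When $j=0$, this means that $u=\delta=0$. If $\cO'=\cO$, the only possible
$K$ is $I\oplus A$, and it belongs to $F_0$.
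\end{proof}

\section{Main results}

\subsection{Orbits of the first and second kinds}
In the next theorem, a graded vector space is regarded as a complex with
zero differential, and the sums are over $1\le u\le\min(k,l)-i_0$.

\begin{theo}\label{basic}
With the notation of Lemmas~\ref{first} and \ref{second}, there are
isomorphisms
\begin{align}
(\pi_{i_0})_*\kk&\cong\cK(\cO_{i_0})\oplus\bigoplus_u
T^{-\eps}(u,i_0+u-n)\otimes\cK(\cO_{i_0+u})[-2nu-2g(u)],\label{dec1}\\
(\pi'_{i_0})_*\kk&\cong\cK(\cO(i_0,0))\oplus\bigoplus_u
T^{\eps}(u,m_0+u-i_0)\otimes\cK(\cO(i_0+u,0))[-2u(i_0+u)].\label{dec2}
\end{align}
If $\cO$ is of the first or second kind, then $\cK(\cO)$ is tight for
$\cO$. Its stalks lie in non-negative degrees, and their graded dimensions
are independent of $\kk$. If $\cO$ is of the first kind, the stalk at
$(V,V')$ depends only on $\dim (V\cap V')$.
\end{theo}

\begin{proof}
We compute the multiplicities by Lemma~\ref{mult}. By Lemma~\ref{first},
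orbits with $ab>0$ contribute nothing to $(\pi_{i_0})_*\kk$. For the
remaining orbits, and for $\pi'_{i_0}$, the term $u=0$ has multiplicity
one, since the fiber is a point and $\cN=0$. The terms with $u\ge1$ are
given by Lemmas~\ref{first} and \ref{second} together with
Corollary~\ref{ranks}. This proves \eqref{dec1} and \eqref{dec2}.

The stalks of the left hand sides are the cohomology groups of ordinary or
isotropic Grassmannians, so their graded dimensions are independent of
$\kk$. The same is true of the multiplicity spaces by Lemma~\ref{taut}.
By downward induction on $i_0$, it is true of the stalks of
$\cK(\cO_{i_0})$ and $\cK(\cO(i_0,0))$. These stalks lie in non-negative
degrees, being summands of the cohomology of the fibers. The fibers of
$\pi_{i_0}$ depend only on $\dim (V\cap V')$, so the same induction proves
the last assertion.

It remains to check \eqref{bound}. By what we have just proved, we may
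take $\kk=\Q$. The decomposition theorem \cite{BBD} then shows that the
indecomposable summands in \eqref{dec1} and \eqref{dec2} are shifted
intersection cohomology complexes, and \eqref{bound} follows.
\end{proof}

\subsection{Arbitrary orbits}

\begin{theo}\label{all}
For every orbit $\cO\subseteq X_{k,l}$, we have
$\cK(\cO)[\dim\cO]\cong\IC(\overline\cO,\kk)$, and the graded dimensions
of its stalks are independent of $\kk$.
\end{theo}

\begin{proof}
Exchanging the factors if necessary, assume that $k\le l$, and use the
notation of \S\ref{calculations}. Define an auxiliary orbit by
\[
\cO_*:=\begin{cases}
\cO_{i_0+a_0}\subseteq X_{k,l+a_0}&\text{if $\theta>0$,}\\
\cO(i_0,0)\subseteq X_{k-r_0,l}&\text{if $\theta<0$.}
\end{cases}
\]
The invariants $(a,b,m)$ of $\cO_*$ are $(0,b_0,m_0)$ in the first case
and $(a_0,b_0+r_0,m_0)$ in the second, so it is non-empty. Let
$\cF:=\Phi\,\cK(\cO_*)$, where $\Phi$ is the functor \eqref{Phi} to
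complexes on $X_{k,l}$. It changes the second subspace if $\theta>0$, and
the first if $\theta<0$. By Lemma~\ref{paving} and Theorem~\ref{basic}, the
stalks of $\cF$ lie in non-negative even degrees, and their graded
dimensions are independent of $\kk$. In view of \eqref{tightIC}, it
suffices to show that $\cF$ is tight for $\cO$.

Take $x\in\cO'$. On the fiber $\beta^{-1}(x)$, the complex
$\alpha^*\cK(\cO_*)$ vanishes outside $\bigsqcup_{j\ge0}F_j$. We claim that
its stalks are $\kk$ in degree $0$ on $F_0$, and lie in degrees less than
$\Delta_j$ on $F_j$ for $j>0$. If $\theta<0$, this is the tightness of
$\cK(\cO_*)$ combined with \eqref{secondcodim}. If $\theta>0$, the last
assertion of Theorem~\ref{basic} allows us to compute the stalk on the
orbit $\cO_{i_0+a_0+j}$ of the first kind. The claim then follows from
tightness, since Lemma~\ref{codim} for $X_{k,l+a_0}$ gives
\[
\dim\cO_{i_0+a_0}-\dim\cO_{i_0+a_0+j}=(n-a_0)j+(i_0+a_0)j+g(j)=\Delta_j .
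\]

Now apply Lemma~\ref{paving}, noting that each $F_j$ is a union of cells.
The cells in $F_0$ contribute to $\cF_x$ in degrees at most $2\dim F_0$.
For $j>0$, those in $F_j$ contribute in degrees less than
$2\dim F_j+\Delta_j$. By Lemma~\ref{estimate}, $\cF_x$ lies in degrees less
than $\Delta$ if $\cO'\ne\cO$, and it is $\kk$ in degree $0$ if
$\cO'=\cO$. This proves \eqref{bound} and $\cF|_\cO\cong\kk$.

In particular, $\cF$ vanishes on all other orbits of dimension at least
$\dim\cO$, so $\cO$ is open in its support. We know that some shift of
$\cF$ is self-dual. Restricting to $\cO$ shows that this shift is
$\cF[\dim\cO]$.
\end{proof}

\subsection{The $p$-canonical basis and integral coefficients}

\begin{cor}\label{final}
The Main Theorem holds.
\end{cor}

\begin{proof}
We may take the simple group to be $G^\circ$. The flag varieties
$G^\circ/P_I$ and $G^\circ/P_J$ are components of $Y_k$ and $Y_l$ for
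suitable $k$ and $l$, and the double coset of $w$ corresponds to a stratum
of $X_{k,l}$. As $w$ is longest in its double coset, the inverse image of
$X_w$ in $G^\circ$ is $\overline{P_IwP_J}$. The inverse image of the
closure of the stratum in $G^\circ\times G^\circ$ is isomorphic to
$G^\circ\times\overline{P_IwP_J}$. Intersection cohomology commutes with
smooth pull-back up to shift. So Theorem~\ref{all} shows that
$\IC(X_w,\F_p)$ is a parity complex whose stalks have the same graded
dimensions as those of $\IC(X_w,\Q)$. Being indecomposable, it is the
parity sheaf attached to $w$. This proves (1) and (2).

Let $\cE$ be the parity sheaf on $X_w$ with coefficients in $\Z_p$. Its
stalks and costalks are free, and its reduction modulo $p$ is the parity
sheaf over $\F_p$; see \cite[\S2.5, \S4.1]{JMW}. By (2), this reduction is
$\IC(X_w,\F_p)$. By freeness, $\cE$ satisfies the same strict support and
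cosupport conditions as its reduction. Hence
$\cE\cong\IC(X_w,\Z_p)\cong\IC(X_w,\Z)\otimes\Z_p$, which proves (3).
\end{proof}

\begin{rem}\label{two}
Lemmas~\ref{mult}, \ref{first} and \ref{second} remain valid in
characteristic $2$, and they show that the Main Theorem fails there. In
each of the following cases, $\eu(\cN)$ is $\pm2$ times the class of a
point on the fiber over the diagonal:
\[
\begin{array}{|c|c|c|c|c|}
\hline
G&k=l&\text{map}&\text{fiber}&\eu(\cN)\\\hline
O_5&1&\pi'_0&\text{a conic}&\eu(S)\\
Sp_4&2&\pi_1&\mathbb P^1&\eu(S\otimes S)\\
O_8&2&\pi'_1&\text{a quadric surface}&\eu(S)^2\\\hline
\end{array}
\]
The first two are the familiar quadric cone in rank two. The third is
Braden's example of $2$-torsion in type D$_4$; see \cite[\S5.5]{JW}.
\end{rem}

\end{document}
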